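\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\h}{\mathrm H}
\newcommand{\hb}{\mathrm H_{\mathrm b}}
\newcommand{\ch}{\mathrm C}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\midr}{mid}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title[Mayer--Vietoris sequences in bounded cohomology]
{Mayer--Vietoris sequences and isometric extensions in bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

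\begin{abstract}
We study the bounded cohomology of graphs of groups whose edge groups need not
be amenable. If the stabilizers of long segments in the Bass--Serre tree are
uniformly boundedly acyclic, for instance if the splitting is acylindrical, we
prove that the Mayer--Vietoris sequence holds up to an explicit direct summand.
In degree two no hypothesis is needed, and classes on the vertex groups that
agree on the edge groups extend with the same norm. In the opposite direction,
we show that bounded acyclicity of the edge groups alone does not suffice to
extend classes in any degree $n\geq3$, and that the existence of linear
isometric extension operators characterizes amenability. As an application we
express the bounded cohomology of many free products in terms of that of the
factors and of the free group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bounded cohomology \cite{Gromov} does not satisfy the Mayer--Vietoris axiom: it
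vanishes in positive degree for $\ZZ$, but is infinite dimensional in degree two
for $\ZZ*\ZZ$ \cite{Brooks}. Part of the Mayer--Vietoris sequence nevertheless
survives. Bucher, Burger, Frigerio, Iozzi, Pagliantini and Pozzetti
\cite[Theorem~1]{BBFIPP} proved that, for a finite graph of countable groups
with amenable edge groups, restriction to the vertex groups has a linear
isometric right inverse in every positive degree. In this paper we extend classes
across non-amenable edge groups, identify the part of bounded cohomology that the
graph of groups does not account for, and determine when the theorem of
\cite{BBFIPP} can hold in its original form.

\medskip
Let $\Gg$ be a graph of groups over a finite connected graph $G$, with vertex
groups $\G_v$, edge groups $\G_e$, fundamental group $\G$ and Bass--Serre tree
$T$ \cite{Serre}. Groups are discrete and of any cardinality, coefficients are
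real, and direct sums carry the maximum of the $\ell^\infty$-seminorms. Consider
the maps
\[
\hb^n(\G)\xrightarrow{\ \rho^n\ }\bigoplus_v\hb^n(\G_v)
\xrightarrow{\ \partial^n\ }\bigoplus_e\hb^n(\G_e)\,,
\]
where $\rho^n$ is restriction and $\partial^n$ is the difference of the two
restrictions to each geometric edge of $G$. We call the elements of
$\ker\partial^n$ \emph{compatible}. Only compatible families can extend to $\G$.

The mapping cone of the cochain map underlying $\partial^\bullet$ has cohomology
groups $\hb^n(\Gg)$, which fit by construction in a long exact sequence
\begin{equation}\label{eq:MV}
\cdots\to\bigoplus_e\hb^{n-1}(\G_e)\to\hb^n(\Gg)\to\bigoplus_v\hb^n(\G_v)
\xrightarrow{\ \partial^n\ }\bigoplus_e\hb^n(\G_e)\to\cdots\,.
\end{equation}
The map $\rho^n$ factors through a natural map
$\iota^n\colon\hb^n(\G)\to\hb^n(\Gg)$. The Mayer--Vietoris theorem says that the
analogue of $\iota^n$ in ordinary cohomology is an isomorphism.

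Following Bucher and Monod \cite{BM}, a tuple of vertices of $T$ is
\emph{aligned} if it lies in a segment. We write $\hb^\bullet(\G\acts T)$ for the
cohomology of the complex of bounded, alternating, $\G$-invariant real functions
on aligned tuples. Finally, a family of groups is \emph{uniformly boundedly
$n$-acyclic}, with constant $L$, if for $1\leq q\leq n$ every bounded $q$-cocycle
$z$ on a member of the family has a primitive of norm at most $L\|z\|$. The
family of all amenable groups has this property. So does any finite family of
\emph{boundedly $n$-acyclic} groups, that is, groups with $\hb^q=0$ for
$1\leq q\leq n$.

Our main result is the following.

\begin{thmintro}\label{thm:main}
Let $n\geq2$. Suppose that, for some $k\geq1$, the pointwise stabilizers of the
segments of $T$ of length at least $k$ are uniformly boundedly $n$-acyclic with
constant $L$. Then there is an exact sequence
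\[
0\longrightarrow\hb^n(\G\acts T)\longrightarrow\hb^n(\G)
\xrightarrow{\ \iota^n\ }\hb^n(\Gg)\longrightarrow0\,,
\]
and $\iota^n$ has a linear right inverse $\Theta$ of norm at most $c(n,L)\,k$.
In particular, a family of classes in the groups $\hb^n(\G_v)$ extends to $\G$ if
and only if it is compatible.
\end{thmintro}

Nothing is assumed about the edge groups when $k\geq2$. For example, the theorem
applies with $k=3$ to every amalgam over a subgroup that is malnormal in one of
the factors. Its last assertion requires only the uniform vanishing of $\hb^n$
for segments of length $k$ and of $\hb^{n-1}$ for segments of length $k+1$
(Corollary~\ref{cor:onto}).

\begin{corintro}\label{cor:sum}
Under the hypothesis of Theorem~\ref{thm:main}, suppose also that the edge groups
are boundedly $n$-acyclic. Then there is a bi-Lipschitz linear isomorphism
\[
\hb^n(\G)\cong\bigoplus_v\hb^n(\G_v)\ \oplus\ \hb^n(\G\acts T)
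\]
whose first component is $\rho^n$.
\end{corintro}

Amenable edge groups satisfy these hypotheses with $k=1$, so the corollary also
computes the cokernel of the embedding of \cite{BBFIPP}.

Extension results beyond amenable edge groups were known in other settings. Hull
and Osin \cite{HO} and Frigerio, Pozzetti and Sisto \cite{FPS} extend exact
classes from hyperbolically embedded subgroups; see \cite{Tao} for a more general
result on quasimorphisms. Boundedly acyclic stabilizers replace amenable ones in
\cite{MN,MR}. Closest to Theorem~\ref{thm:main} is the gluing theorem of Li,
L\"oh and Moraschini \cite{LLM} on the vanishing of simplicial volume in
dimension $n$. It assumes uniform bounded acyclicity of the edge groups and of
all $n$-fold intersections of their conjugates.

The proof of Theorem~\ref{thm:main} uses no barycenters. The usual formula for
the inverse of $\iota^n$ involves a sum along geodesics and is unbounded. We
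correct it by a cochain-valued version of the counting quasimorphisms of Brooks
\cite{Brooks}, working throughout with the aligned chains of \cite{BM}.

\medskip
In degree two the hypothesis can be removed altogether, and the norm can be
preserved exactly.

\begin{thmintro}\label{thm:two}
For every graph of groups $\Gg$ over a finite graph, the sequence
\[
0\to\hb^2(\G\acts T)\to\hb^2(\G)\xrightarrow{\ \rho^2\ }\bigoplus_v\hb^2(\G_v)
\xrightarrow{\ \partial^2\ }\bigoplus_e\hb^2(\G_e)
\]
is exact. Moreover, every compatible family $(\alpha_v)$ is the restriction of a
class $\alpha\in\hb^2(\G)$ with $\|\alpha\|=\max_v\|\alpha_v\|$.
\end{thmintro}

For classes defined by quasimorphisms, the extension statement corresponds under
Bavard duality to the formula of Chen and Heuer \cite{CH} for the stable
commutator length of elliptic chains, which they prove by cutting surfaces. Our
argument treats all classes and constructs the extension directly.

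\medskip
One would like to simply replace ``amenable'' by ``boundedly acyclic'' in
\cite[Theorem~1]{BBFIPP}. This is impossible, even if all control on norms is
given up. By a theorem of Monod \cite[Theorem~3]{Monod}, the restricted wreath
product $Q\wr\ZZ$ has vanishing bounded cohomology in all positive degrees, for
every group $Q$. We regard $Q$ as the coordinate subgroup of $Q\wr\ZZ$ of index
$0\in\ZZ$.

\begin{thmintro}\label{thm:counter}
Let $A_1,A_2$ be two copies of $Q\wr\ZZ$, let $\Lambda=A_1*_QA_2$, and let $\G$
be the HNN extension of $\Lambda$ along the identity map $A_1\to A_2$. For
$n\geq2$, the restriction $\hb^n(\G)\to\hb^n(\Lambda)$ is onto if and only if
$\hb^{n-1}(Q)=0$.
\end{thmintro}

Taking for $Q$ the fundamental group of a closed oriented hyperbolic
$(n-1)$-manifold gives a finitely generated counterexample in each degree
$n\geq3$. Thus neither Theorem~\ref{thm:two} nor Theorem~\ref{thm:main} with a
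hypothesis on edges only extends to these degrees. In this family the stabilizers
of segments of length two are trivial or isomorphic to $Q$, and the sufficient
condition of Corollary~\ref{cor:onto} is also necessary.

It remains to ask whether the extension can be linear and isometric at once, as
it is in \cite{BBFIPP}. A single amalgam shows that this forces amenability.

\begin{thmintro}\label{thm:amenable}
Let $A$ be a countable group and let $\G=(A*\ZZ)*_A(A*\ZZ)$. Then $A$ is amenable
if and only if there is a linear isometric embedding
$\Theta\colon\ker\partial^2\to\hb^2(\G)$ such that $\rho^2\circ\Theta=\id$.
\end{thmintro}

Hence the amenable groups are exactly the countable groups that can serve as edge
groups in the theorem of \cite{BBFIPP} as stated there. The loss of isometry in
Corollary~\ref{cor:sum} and the loss of linearity in Theorem~\ref{thm:two} cannot
both be avoided. We do not know whether isometric extension in a single degree
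$n\geq3$ already forces amenability.

\subsection*{Applications}
The complex defining $\hb^n(\G\acts T)$ depends only on the orbits of segments,
and so retains very little of the group law. For free products this gives the
following formula, where $F_2$ is the free group of rank two.

\begin{corintro}\label{cor:free}
Let $\G_1,\G_2$ be countably infinite groups without elements of order two. For
every $n\geq2$ there is a bi-Lipschitz linear isomorphism
\[
\hb^n(\G_1*\G_2)\cong\hb^n(\G_1)\oplus\hb^n(\G_2)\oplus\hb^n(F_2)\,.
\]
\end{corintro}

\section{Resolutions on the Bass--Serre tree}\label{sec:res}

Fix a nonempty free $\G$-set $X$, and let $\ch^q=\ell^\infty(X^{q+1})$, with the
homogeneous differential $\delta$. For $H\leq\G$ we denote by $\ch^q(H)$ the
subspace of $H$-invariants. Any two nonempty free $H$-sets admit $H$-maps in both
directions, and any two $H$-maps between them induce cochain maps that are
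homotopic through the prism operator, whose norm in degree $q$ is at most $q$.
Hence $\ch^\bullet(H)$ computes $\hb^\bullet(H)$ isometrically, and inclusions of
these complexes induce the restriction maps. We refer to \cite{Frigerio} for
these standard facts. Applying the prism operator to the identity and to
$x\mapsto a^{-1}x$ gives the following.

\begin{lemma}\label{lem:central}
Let $a\in\G$ centralize $H$ and let $z\in\ch^q(H)$ be a cocycle, $q\geq1$. Then
$z-az$ has a primitive in $\ch^{q-1}(H)$ of norm at most $q\|z\|$.
\end{lemma}

As in \cite{MM,MN}, we keep track of the size of primitives. We say that $H$ has
\emph{modulus} at most $L$ in degree $q$ if every coboundary $z\in\ch^q(H)$ has a
primitive of norm at most $L\|z\|$. Changing $X$ changes the modulus by at most
$q$, so uniformity statements do not depend on $X$. If $\hb^q(H)=0$, the modulus
is finite by the open mapping theorem. Every group has $\hb^1=0$, and has modulus
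at most $3$ in degrees one and two. Indeed, for $X=H$ there are no nonzero
coboundaries in degree one, while a bounded function $b$ on $H$ satisfies
$|2b(g)-b(g^2)|\leq\|\delta b\|$, whence $\|b\|\leq\|\delta b\|$.

Primitives can be chosen linearly.

\begin{lemma}\label{lem:linear}
Suppose that $\hb^q(H)=0$ for $1\leq q<n$, and that $H$ has modulus at most $L$
in degrees $1,\dots,n$. Then there are linear maps
$s\colon\ch^q(H)\to\ch^{q-1}(H)$, $1\leq q\leq n$, with norms bounded in terms of
$n$ and $L$, such that $\delta sz=z$ for every coboundary $z$ of degree at most
$n$, and $s\delta+\delta s=\id$ in degrees $1,\dots,n-1$.
\end{lemma}

\begin{proof}
Fix $x_0\in X$ and set $P_0f=f-f(x_0)$ on $\ch^0(H)$. Let $q<n$, and suppose that
$P_q$ is a bounded operator on $\ch^q(H)$ that kills cocycles and satisfies
$\delta P_q=\delta$. Then $\delta f\mapsto P_qf$ is a well-defined map on
coboundaries, of norm at most $L\|P_q\|$. Its target is
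$\ch^q(H)=\ell^\infty(H\backslash X^{q+1})$, so the Hahn--Banach theorem, applied
to each coordinate, extends it to a map $s$ on $\ch^{q+1}(H)$ of the same norm.
We have $s\delta=P_q$ and $\delta s\delta=\delta$. If $q+1<n$, we continue with
$P_{q+1}=\id-\delta s$, which kills cocycles because they are all coboundaries.
\end{proof}

For a Banach $\G$-module $E$, let $\Aa^p(E)$ be the space of bounded,
alternating, equivariant maps from the aligned $(p+1)$-tuples of vertices of $T$
to $E$, with the simplicial differential $d$. We form the double complex
\[
D^{p,q}=\Aa^p(\ch^q)\,,\qquad \Dd=d+(-1)^p\delta\,,
\]
and denote its total complex by $D^\bullet$. It contains $\ch^\bullet(\G)$, as
the constant maps in $D^{0,\bullet}$. It also contains $\Aa^\bullet(\RR)$, through
the inclusion $\RR\subset\ch^0$.

\begin{lemma}\label{lem:aligned}
The inclusion $\ch^\bullet(\G)\to D^\bullet$ induces an isomorphism in
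cohomology. In degree $n$, its inverse is induced by a linear map on cocycles
whose norm is bounded in terms of $n$.
\end{lemma}

\begin{proof}
The aligned complex is a resolution by \cite{BM}; we give a contraction with the
bounds that we need. For a vertex $o$, define an operator $\kappa_o$ on the
augmented complex of alternating aligned chains by $\kappa_o(\emptyset)=o$ and
\[
\kappa_o(\sigma)=y*(\sigma-\kappa_o\partial\sigma)\,.
\]
Here $*$ denotes the cone, and $y$ is the vertex closest to $o$ in the segment
spanned by $\sigma$. Put $\widehat\sigma=\sigma\cup\{o,y\}$. If $\sigma'$ is a
face of $\sigma$, then $\widehat{\sigma'}\subseteq\widehat\sigma$. Moreover, an
aligned subset of $\widehat\sigma$ stays aligned when $y$ is added. By induction,
$\kappa_o(\sigma)$ is an aligned chain with vertices in $\widehat\sigma$, its
$\ell^1$-norm is bounded in terms of the degree, and
$\partial\kappa_o+\kappa_o\partial=\id$.

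Choose an equivariant map $\pi\colon X\to V(T)$. The formula
\[
(\kappa u)(\sigma)(x_0,\dots,x_q)=u(\kappa_{\pi(x_0)}\sigma)(x_0,\dots,x_q)
\]
defines a bounded contraction of
$0\to\ch^q(\G)\to D^{0,q}\to D^{1,q}\to\cdots$, which proves the first assertion.
Given a cocycle of $D^n$, subtract $\Dd\kappa u_p$ successively for
$p=n,\dots,1$, where $u_p$ is the current component in $D^{p,n-p}$. The result is
a cohomologous cocycle in $\ch^n(\G)$, which proves the second assertion.
\end{proof}

From now on we identify $\h^n(D^\bullet)$ with $\hb^n(\G)$. The inclusion of
$\Aa^\bullet(\RR)$ then induces the map $\hb^n(\G\acts T)\to\hb^n(\G)$ of the
introduction.

Restricting to tuples of diameter at most one gives a quotient $M^\bullet$ of
$D^\bullet$. An element of $M^n$ is a pair $(f,g)$ of equivariant families, with
$f_v\in\ch^n$ for every vertex $v$ of $T$ and $g(v,w)=-g(w,v)\in\ch^{n-1}$ for
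adjacent $v,w$. The differential is $\Dd(f,g)=(\delta f,df-\delta g)$. Since $\G$
acts without inversions,
\[
M^n=\bigoplus_v\ch^n(\G_v)\oplus\bigoplus_e\ch^{n-1}(\G_e)\,,
\]
with sums over the vertices and geometric edges of $G$. This is the mapping cone
mentioned in the introduction. We define $\hb^n(\Gg)=\h^n(M^\bullet)$, with the
seminorm induced by $\max\{\|f\|,\|g\|\}$. The subcomplex of pairs $(0,g)$ yields
\eqref{eq:MV}, and the projection $D^\bullet\to M^\bullet$ induces
$\iota^\bullet$.

\section{Counting along segments: Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section all families of cochains are bounded and equivariant, and
$\G_\sigma$ is the pointwise stabilizer of a segment $\sigma$. Fix $k\geq1$. For
an oriented segment $\tau=(v_0,\dots,v_{k+1})$, write $\bar\tau$ for its reverse,
$\tau^-=(v_0,\dots,v_k)$ and $\tau^+=(v_1,\dots,v_{k+1})$.

Let $g$ be an antisymmetric family on oriented edges, and let $h$ and $m$ be
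families on oriented segments of length $k$ and $k+1$ respectively. We denote by
$\widetilde g(v,w)$ the sum of $g$ along $[v,w]$, and set
\[
\Delta(g,h)_\tau=g(v_0,v_1)-h_{\tau^+}+h_{\tau^-}\,,\qquad
\Br(m)(v,w)=\frac12\sum_{\tau\subseteq[v,w]}(m_\tau-m_{\bar\tau})\,,
\]
where the subsegments $\tau$ are oriented from $v$ to $w$. The maps
$\widetilde g$ and $\Br(m)$ are alternating and equivariant, but in general
unbounded. The formula for $\Dd$ still makes sense for them, and
$d\widetilde g=0$. All these operations commute with $\delta$.

\begin{lemma}\label{lem:count}
The map $\Br(m)$ vanishes on edges, and
\[
\|d\Br(m)\|\leq k\|m\|\,,\qquad
\|\widetilde g-\Br(\Delta(g,h))\|\leq k\|g\|+2\|h\|\,.
\]
\end{lemma}

\begin{proof}
An edge contains no segment of length $k+1$. If $v\in[u,w]$, the only terms that
survive in $d\Br(m)(u,v,w)$ come from subsegments having $v$ as an interior
vertex, and there are at most $k$ of them. Finally, the sum $S(v,w)$ of
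$\Delta(g,h)_\tau$ over $\tau\subseteq[v,w]$ telescopes. It differs from
$\widetilde g(v,w)$ by at most $k$ values of $g$ and two values of $h$. Since
$\Br(\Delta(g,h))(v,w)=\frac12(S(v,w)-S(w,v))$, the last bound follows.
\end{proof}

\begin{prop}\label{prop:extend}
Let $n\geq2$ and let $(f,g)\in M^n$ be a cocycle. Suppose that
$\Delta(g,h)=\delta m$ for some families $h$ and $m$ with values in $\ch^{n-1}$
and $\ch^{n-2}$. Then
\begin{equation}\label{eq:u}
u=f+\widetilde g+\Dd\Br(m)=f+\bigl(\widetilde g-\delta\Br(m)\bigr)+d\Br(m)
\end{equation}
is a cocycle of $D^n$ that projects to $(f,g)$, and
$\|u\|\leq\max\{\|f\|,\,k\|g\|+2\|h\|,\,k\|m\|\}$.
\end{prop}

\begin{proof}
Summing $df=\delta g$ along segments gives $df=\delta\widetilde g$. Hence
$\Dd(f+\widetilde g)=0$ and $\Dd u=0$. Since
$\delta\Br(m)=\Br(\Delta(g,h))$, the other claims follow from
Lemma~\ref{lem:count}.
\end{proof}

\begin{cor}\label{cor:onto}
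Let $n\geq2$. Suppose that $\hb^n(\G_\sigma)=0$ for all segments $\sigma$ of
length $k$ and $\hb^{n-1}(\G_\tau)=0$ for all segments $\tau$ of length $k+1$,
with uniformly bounded moduli in these degrees. Then $\iota^n$ is onto, and so
every compatible family of degree $n$ extends to $\G$.
\end{cor}

\begin{proof}
Let $(f,g)$ be a cocycle. For $\sigma=(v_0,\dots,v_k)$, choose
$h_\sigma\in\ch^{n-1}(\G_\sigma)$ with $\delta h_\sigma=f_{v_0}$. Then
$\delta\Delta(g,h)_\tau=(f_{v_1}-f_{v_0})-f_{v_1}+f_{v_0}=0$, so
$\Delta(g,h)_\tau=\delta m_\tau$ with $m_\tau\in\ch^{n-2}(\G_\tau)$. Making these
choices on orbit representatives, with the norms allowed by the moduli, gives
bounded equivariant families. Proposition~\ref{prop:extend} now applies, and the
last assertion follows from \eqref{eq:MV}.
\end{proof}

\begin{prop}\label{prop:split}
Under the hypothesis of Theorem~\ref{thm:main}, the map $\iota^n$ has a linear
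right inverse, induced by a linear map on cocycles of norm at most $c(n,L)\,k$.
\end{prop}

\begin{proof}
Choose operators $s_\sigma$ as in Lemma~\ref{lem:linear} for representatives of
the oriented segments of length $k$ and $k+1$, and put
$s_{\gamma\sigma}=\gamma s_\sigma\gamma^{-1}$. In the previous proof we can take
$h_\sigma=s_\sigma f_{v_0}$ and $m_\tau=s_\tau\Delta(g,h)_\tau$. Then
\eqref{eq:u} defines a linear map $(f,g)\mapsto u$ on cocycles, of norm at most
$c(n,L)\,k$.

Suppose that $n\geq3$. We claim that this map preserves coboundaries. Let
$(f,g)=\Dd(a,b)=(\delta a,da-\delta b)$. Put $h'_\sigma=s_\sigma a_{v_0}$ and
$y=\Delta(b,h')$. Then $h_\sigma=a_{v_0}-\delta h'_\sigma$, so
$\Delta(g,h)=-\delta y$. Since $y$ has degree $n-2\geq1$, we get
$m=-y+\delta m'$ with $m'_\tau=s_\tau y_\tau$. Now
$f+\widetilde g=\Dd(a+\widetilde b)$ and
$\Dd\Br(m')=d\Br(m')-\delta\Br(m')$. Therefore
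\[
u=\Dd\bigl(a+\widetilde b+\Br(m)+\Dd\Br(m')\bigr)
 =\Dd\bigl(a+(\widetilde b-\Br(y))+d\Br(m')\bigr)\,.
\]
The last primitive is bounded by Lemma~\ref{lem:count}, which proves the claim.

For $n=2$ we first normalize the cocycle. Lemma~\ref{lem:linear} applies to every
group with $n=2$ and $L=3$, so we have equivariant families of operators $s_v$
and $s_e$ for the vertices and geometric edges of $T$. Given a cocycle $(f,g)$,
put
\[
f'_v=f_v-\delta s_vf_v\,,\qquad g'(v,w)=s_e(f'_w-f'_v)\quad\text{for }e=\{v,w\}\,.
\]
Since $f'_w-f'_v$ is a coboundary in $\ch^2(\G_e)$, the pair $(f',g')$ is a
cocycle. It depends linearly and boundedly on $(f,g)$, and vanishes if $(f,g)$ is
a coboundary. It is cohomologous to $(f,g)$, because
$\hb^2(\Gg)\to\bigoplus_v\hb^2(\G_v)$ is injective by \eqref{eq:MV}. We then
apply \eqref{eq:u} to $(f',g')$.

In both cases Lemma~\ref{lem:aligned} concludes the proof.
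\end{proof}

We now turn to the kernel of $\iota^n$.

\begin{prop}\label{prop:kernel}
Let $n\geq2$, and suppose that the stabilizers of the segments of length at least
$k$ are uniformly boundedly $(n-1)$-acyclic. Then the image of
$\hb^n(\G\acts T)\to\hb^n(\G)$ is $\ker\iota^n$. This map is injective if $n=2$
or if $\iota^{n-1}$ is onto.
\end{prop}

\begin{proof}
We may assume that $k\geq2$. Let $\bar D=D^\bullet/\Aa^\bullet(\RR)$, and let
$\bar M$ be the quotient of $M^\bullet$ by the image of $\Aa^\bullet(\RR)$. This
image is the cellular cochain complex of the graph $G$, so
$\h^j(M^\bullet)=\h^j(\bar M)$ for $j\geq2$. The columns of $\bar M$ are exact in
degrees $0$ and $1$, so $\h^1(\bar M)=0$.

Let $K_\ell\subseteq\bar D$ be the image of the subcomplex of cochains that
vanish on all tuples of diameter less than $\ell$. Then $K_2$ is the kernel of
$\bar D\to\bar M$. We claim that $\h^j(K_2)=0$ for $j\leq n$.

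For $\ell\geq2$, the quotient $K_\ell/K_{\ell+1}$ consists of cochains on tuples
of diameter exactly $\ell$, modulo the real-valued ones. If $\sigma$ is such a
tuple, let $I(\sigma)$ be the set of the $\ell-1$ interior vertices of the
segment that it spans. The operator
\[
(\kappa u)(\sigma)=\frac1{\ell-1}\sum_{y\in I(\sigma)}u(y,\sigma)
\]
commutes with $\delta$ and preserves real-valued cochains. It satisfies
$d\kappa+\kappa d=\id$, since a face of $\sigma$ that misses an endpoint still
has diameter less than $\ell$ after $y$ is added. Thus $K_\ell/K_{\ell+1}$ is
acyclic, and $\h^j(K_2)=\h^j(K_k)$.

The column $p=0$ of $K_k$ vanishes. The other columns are exact in degree $q=0$,
because we have divided by the constants. They are also exact in degrees
$1\leq q\leq n-1$. Indeed, the stabilizer of an ordered aligned tuple is that of
the segment it spans, so by hypothesis we can choose bounded equivariant
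primitives on ordered tuples, and then alternate. Hence $\h^j(K_k)=0$ for
$j\leq n$, as claimed.

It follows that $\h^j(\bar D)\to\h^j(\bar M)$ is injective for $j\leq n$. In the
exact sequence
\[
\hb^{n-1}(\G)\to\h^{n-1}(\bar D)\to\hb^n(\G\acts T)\to\hb^n(\G)\to\h^n(\bar D)\,,
\]
the last map therefore has kernel $\ker\iota^n$. The first map is onto whenever
$\hb^{n-1}(\G)\to\h^{n-1}(\bar M)$ is, and this holds if $n=2$ or if
$\iota^{n-1}$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:split} and~\ref{prop:kernel}. For $n\geq3$, the
map $\iota^{n-1}$ is onto by Corollary~\ref{cor:onto}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
The map $\hb^n(\Gg)\to\bigoplus_v\hb^n(\G_v)$ is bijective by \eqref{eq:MV}, and
$\hb^n(\Gg)\oplus\hb^n(\G\acts T)\to\hb^n(\G)$ is bijective by
Theorem~\ref{thm:main}. Each is induced by a bounded operator
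$\varphi\colon Z\to Z'$ between Banach spaces of cocycles. The map
$(z,b)\mapsto\varphi(z)+\delta b$ is then onto $Z'$, hence open. So both
bijections have bounded inverses.
\end{proof}

\section{Degree two: Proof of Theorem~\ref{thm:two}}\label{sec:two}

For a bounded real function $p$ on a nonempty set, put
$\midr p=\frac12(\sup p+\inf p)$.

\begin{lemma}\label{lem:mid}
Let $p,q,r$ be bounded functions whose sum is a constant $t$. If
$\midr p=\midr q=0$, then $|t|\leq\|r\|$.
\end{lemma}

\begin{proof}
We may assume that $\|p\|\geq\|q\|$. Since $\inf p=-\|p\|$, we have
$t\leq\inf p+\|q\|+\|r\|\leq\|r\|$. The same applies to $-p,-q,-r$.
\end{proof}

In the next statement $S$ is a tree and $Y$ is a set with a surjection onto
$V(S)$. Distances and diameters in $Y$ are those of the images in $S$.

\begin{prop}\label{prop:amalg}
Let $c$ be an alternating real function on the triples in $Y$ of diameter at most
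one. Suppose that $|c|\leq R$, and that $\delta c=0$ on the quadruples of
diameter at most one. Then $c$ extends to an alternating cocycle on $Y^3$ bounded
by $R$. The extension is invariant under any group that acts compatibly on $S$
and $Y$ and preserves $c$.
\end{prop}

\begin{proof}
Let $\ell\geq2$. Suppose that $c$ has been defined on the triples of diameter
less than $\ell$, is bounded by $R$, and satisfies $\delta c=0$ on the quadruples
of diameter less than $\ell$. We extend it canonically to diameter $\ell$.

Let $o$ be the midpoint of a segment of length $\ell$. Let $U$ and $\overline U$
be the sets of points of $Y$ whose distance from $o$ is, respectively, less than
$\ell/2$ and at most $\ell/2$. Then $U\neq\emptyset$, and the distance from a
point of $\overline U$ to a point of $U$ is less than $\ell$. Call a pair
$x,y\in\overline U$ \emph{long} if its distance is $\ell$, and \emph{short}
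otherwise. Fix $u_0\in U$. For $x\in\overline U$ define $h_x\colon U\to\RR$ by
$h_x(u)=c(u_0,x,u)$, and set
\[
\omega(x,y)=\begin{cases}c(u_0,x,y)&\text{if $x,y$ is short,}\\
\midr(h_x-h_y)&\text{if $x,y$ is long,}\end{cases}
\qquad p_{xy}=h_x-h_y-\omega(x,y)\,.
\]
For a short pair, the cocycle identity on $(u_0,x,y,u)$ gives
$p_{xy}(u)=-c(x,y,u)$. For a long pair we have $\midr p_{xy}=0$, and the
identities on $(u_0,x,u,u')$ and $(u_0,y,u,u')$ give
\[
p_{xy}(u)-p_{xy}(u')=c(x,u,u')-c(y,u,u')\,.
\]
In both cases $p_{xy}$ does not depend on $u_0$, and $\|p_{xy}\|\leq R$.

The function $\omega$ is antisymmetric, and on $\overline U^3$ we have
\[
\delta\omega(x,y,z)=-(p_{xy}+p_{yz}+p_{zx})\,.
\]
So $\delta\omega$ is an alternating cocycle that does not depend on $u_0$. If all
three pairs are short, it agrees with $c$, by the identity on $(u_0,x,y,z)$. If
at least two pairs are long, it is bounded by $R$ by Lemma~\ref{lem:mid}. If
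$x,y$ is the only long pair, then $z\in U$, because a point at distance $\ell/2$
from $o$ is at distance $\ell$ from $x$ or from $y$. In this case
$p_{yz}(z)=p_{zx}(z)=0$, so $|\delta\omega(x,y,z)|=|p_{xy}(z)|\leq R$.

Every finite set of diameter $\ell$ lies in $\overline U$ for exactly one $o$,
the common midpoint of its diametral pairs. We can therefore define $c$ on
triples of diameter $\ell$ as $\delta\omega$. On a quadruple of diameter $\ell$,
all four faces are computed by the same $\delta\omega$, so $\delta c=0$ there.
The result depends on no choice, which gives the invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The family of all groups is uniformly boundedly $1$-acyclic, and $\hb^2(\Gg)$
injects into $\bigoplus_v\hb^2(\G_v)$. Hence Proposition~\ref{prop:kernel} gives
exactness at the first two terms.

Let $(\alpha_v)$ be compatible and put $R=\max_v\|\alpha_v\|$. Each $\alpha_v$
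has a representative of norm $\|\alpha_v\|$. To see this, take a minimizing
sequence $f+\delta b_i$. The $b_i$ can be chosen uniformly bounded, since the
modulus in degree two is finite, and we pass to a pointwise cluster point. After
alternating, we obtain a cocycle $(f,g)\in M^2$ such that all the cochains $f_v$
and $g(v,w)$ are alternating, $[f_v]=\alpha_v$ and $\|f\|\leq R$.

Orient the edges of $T$ invariantly, and subdivide each of them into $N$ edges.
Let $T_N$ be the resulting tree and let $Y=X\times V(T_N)$. For an edge from $v$
to $w$, with subdivision points $v=v_0,\dots,v_N=w$, put
$f_{v_j}=(1-j/N)f_v+(j/N)f_w$. On $X\times\{v_j,v_{j+1}\}$ consider the cocycle
\[
c=f_{v_j}+\tfrac1N\,\delta g'\,.
\]
Here $f_{v_j}$ is pulled back from $X$, while $g'$ equals $g(v,w)$ on pairs in
$X\times\{v_{j+1}\}$ and vanishes on all other pairs. This cocycle restricts to
$f_{v_j}$ over $v_j$ and to $f_{v_{j+1}}$ over $v_{j+1}$. These cocycles
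therefore fit together to give a $\G$-invariant function as in
Proposition~\ref{prop:amalg}, bounded by $R+3\|g\|/N$.

Extend this function to $Y^3$, restrict it to the free $\G$-set $X\times V(T)$,
and take a pointwise cluster point as $N\to\infty$. We get an invariant cocycle
of norm at most $R$ that equals $f_v$ on $X\times\{v\}$ for every $v$. Its class
$\alpha$ restricts to $(\alpha_v)$. Since restriction does not increase norms,
$\|\alpha\|=R$.
\end{proof}

\section{Boundedly acyclic edge groups: Proof of Theorem~\ref{thm:counter}}
\label{sec:counter}

Let $t\in\G$ be the stable letter. It conjugates $A_1$ to $A_2$ and centralizes
$Q$. Let $S$ be the Bass--Serre tree of the amalgam $\Lambda=A_1*_QA_2$. We use
the following property of the wreath product:
\begin{itemize}
\item[$(*)$] a coset $aQ\subset Q\wr\ZZ$ either contains an element that
centralizes $Q$, or satisfies $Q\cap aQa^{-1}=1$.
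\end{itemize}
The first case occurs if $a\in\bigoplus_\ZZ Q$, and the second otherwise. So the
stabilizers of adjacent edges of $S$ coincide or intersect trivially. It follows
that the stabilizer of any nondegenerate segment of $S$ is trivial or conjugate
to $Q$.

The edges of $T$ at the vertex fixed by $\Lambda$ form the $\Lambda$-set
$\Lambda/A_1\sqcup\Lambda/A_2=V(S)$. Hence the stabilizers of the segments of
length two in $T$ are trivial or conjugate to $Q$. If $\hb^{n-1}(Q)=0$, then
Corollary~\ref{cor:onto} applies with $k=1$. All classes on $\Lambda$ are
compatible, since $\hb^n(A_1)=0$, and so they all extend to $\G$.

For the converse, apply \S\ref{sec:res} to the action of $\Lambda$ on $S$, with
$X=\G$. As the $A_i$ are boundedly acyclic, \eqref{eq:MV} identifies the target
of $\iota^n$ with $\hb^{n-1}(Q)$. Up to sign, $\iota^n$ becomes the map
\[
\eta\colon\hb^n(\Lambda)\to\hb^{n-1}(Q)\,,\qquad \eta[F]=[b_2-b_1]\,,
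\]
where $b_i\in\ch^{n-1}(A_i)$ and $\delta b_i=F$. It suffices to show that $\eta$
is onto and vanishes on all classes restricted from $\G$.

\medskip\noindent\emph{The map $\eta$ is onto.}
Let $z\in\ch^{n-1}(Q)$ be a cocycle, and put $z_e=\gamma z$ for the edge
$e=\gamma Q$ of $S$. Set $g(v,w)=z_e$ if $e=\{v,w\}$ and $v\in\Lambda/A_1$, and
extend $g$ antisymmetrically. We must lift the cocycle $(0,g)$. Take $k=1$ and
$h=-g/2$. If $\tau=(v_0,v_1,v_2)$ has edges $e,e'$, then
\[
\Delta(g,h)_\tau=\tfrac12\bigl(g(v_0,v_1)+g(v_1,v_2)\bigr)
=\pm\tfrac12(z_e-z_{e'})\,.
\]
Up to translation, $e=Q$ and $e'=aQ$ with $a\in A_1\cup A_2$. By $(*)$ we can
choose $a$ so that it centralizes the stabilizer $\Lambda_\tau=Q\cap aQa^{-1}$.
By Lemma~\ref{lem:central}, $z-az$ has a $\Lambda_\tau$-invariant primitive of
norm at most $(n-1)\|z\|$. Thus Proposition~\ref{prop:extend} applies.

\medskip\noindent\emph{The map $\eta$ vanishes on restricted classes.}
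Let $F\in\ch^n(\G)$ be a cocycle, and write $F=\delta b$ with
$b\in\ch^{n-1}(A_1)$. Then $tb\in\ch^{n-1}(A_2)$ is another primitive of $F$, so
$\eta[F]=[tb-b]$. Let $\bar b$ be a pointwise cluster point of the averages
$\frac1N\sum_{j=1}^Nt^jb$. It is invariant under $t$ and under $Q$, and
$\delta\bar b=F$. Hence $z=b-\bar b$ is a cocycle in $\ch^{n-1}(Q)$, and
$tb-b=tz-z$ is a coboundary by Lemma~\ref{lem:central}. \qed

\section{Linear isometries and amenability: Proof of Theorem~\ref{thm:amenable}}
\label{sec:amenable}

If $A$ is amenable, the embedding is provided by \cite[Theorem~1]{BBFIPP}.
Suppose that $\Theta$ exists and that $A$ is not amenable; in particular $A$ is
infinite. We will reach a contradiction by evaluating $\Theta$ on a variant of
Rolli's quasimorphisms \cite{Rolli}. We use two standard facts
\cite[Chapter~2]{Calegari}. First, a class in $\hb^2$ that vanishes in ordinary
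cohomology has the form $[\delta\Phi]$ for a homogeneous quasimorphism $\Phi$,
which is unique up to a homomorphism. Second,
$|\Phi(gg')-\Phi(g)-\Phi(g')|\leq2\|[\delta\Phi]\|$ for all $g,g'$.

The group $\Lambda=A*\langle t\rangle$ acts on the tree with vertex set
$\Lambda/A$ in which $gA$ is joined to $gtA$. The neighbors of the vertex $A$ are
$a^+=at^{-1}A$ and $a^-=atA$, for $a\in A$. Let $\Omega$ be the Banach space of
bounded, alternating, $A$-invariant real functions on pairs of these neighbors.
We write $\omega\in\Omega$ as a triple $(u,w_+,w_-)$ of bounded functions on $A$,
where
\[
u(a)=\omega(1^+,a^-)\,,\qquad w_\pm(a)=\omega(1^\pm,a^\pm)\,.
\]
Here $u$ is arbitrary and the $w_\pm$ are \emph{odd}, that is,
$w_\pm(a^{-1})=-w_\pm(a)$. Put $\chi_c=(1_{\{c\}},0,0)$ for $c\in A$. The
translates of $\{1^+,c^-\}$ are pairwise disjoint, so $\|\delta\chi_c\|=1$.

Translating $\omega$ to every vertex assigns a weight to each turn of a path in
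the tree. For edges $e,e'$, let $\Psi(e,e')$ be the total weight of the geodesic
from the midpoint of $e$ to the midpoint of $e'$. Every value of $\delta\Psi$ is
zero or a value of $\delta\omega$. So $g\mapsto\Psi(e,ge)$ is a quasimorphism.
Its homogenization $\varphi_\omega$ is linear in $\omega$ and satisfies
\begin{equation}\label{eq:phi}
\|[\delta\varphi_\omega]\|\leq\|\delta\omega\|\,,\qquad
\varphi_\omega|_A=0\,,\qquad\varphi_\omega(tc)=u(c)\quad(c\in A)\,.
\end{equation}
The last equality holds because $tc$ translates its axis by one edge, and the
axis turns at $A$ from $(c^{-1})^+$ to $1^-$.

\begin{lemma}\label{lem:center}
There is a bounded linear functional $\lambda$ on $\Omega$ such that
$\lambda(\chi_c)=0$ and $|\lambda(\omega)-u(c)|\leq\|\delta\omega\|$ for all
$c\in A$ and all $\omega=(u,w_+,w_-)$.
\end{lemma}

\begin{proof}
Write $\G=A*\langle t_1\rangle*\langle t_2\rangle$ and
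$\Lambda_i=A*\langle t_i\rangle$. For $\omega_1,\omega_2\in\Omega$, the class
$\Theta([\delta\varphi_{\omega_1}],[\delta\varphi_{\omega_2}])$ restricts to zero
on $A$. Since $\h^2(\G)\cong\h^2(A)$, it has the form $[\delta\Phi]$ with $\Phi$
homogeneous. The differences $\Phi|_{\Lambda_i}-\varphi_{\omega_i}$ are
homomorphisms that agree on $A$. We can therefore normalize $\Phi$, in a unique
way, so that $\Phi|_{\Lambda_i}=\varphi_{\omega_i}$. Then $\Phi$ is linear in
$(\omega_1,\omega_2)$, and
$\Phi(t_1t_2)=\lambda_1(\omega_1)+\lambda_2(\omega_2)$ for some linear
functionals $\lambda_1,\lambda_2$.

For $b\in A$ we have $t_1t_2=(t_1b)(b^{-1}t_2)$, and $b^{-1}t_2$ is conjugate to
$t_2b^{-1}$. As $\Theta$ is isometric, \eqref{eq:phi} gives
\[
|\lambda_1(\omega_1)-u_1(b)+\lambda_2(\omega_2)-u_2(b^{-1})|
\leq2\max_i\|\delta\omega_i\|\,.
\]
In particular the $\lambda_i$ are bounded, so
$\sum_b|\lambda_i(\chi_b)|<\infty$. Taking
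$\omega_2=\pm\|\delta\omega_1\|\,\chi_{b^{-1}}$ with the appropriate sign, we
obtain
\[
|\lambda_1(\omega_1)-u_1(b)|\leq
\bigl(1+|\lambda_2(\chi_{b^{-1}})|\bigr)\|\delta\omega_1\|\,.
\]
Let $\theta_b\omega$ be the pullback of $\omega$ under the $A$-equivariant
permutation $a^+\mapsto a^+$, $a^-\mapsto(ab^{-1})^-$. Then
$\|\delta\theta_b\omega\|=\|\delta\omega\|$,
$(\theta_b\omega)(1^+,(cb)^-)=u(c)$ and $\theta_b\chi_c=\chi_{cb}$. The limit
$\lambda(\omega)=\lim_b\lambda_1(\theta_b\omega)$ along a non-principal
ultrafilter on $A$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $\omega=(u,w_+,w_-)$. Suppose that, for some $c\in A$ and all $a\in A$,
\begin{equation}\label{eq:pos}
w_+(a)+u(a^{-1}c)\geq0\,,\qquad u(a)+w_-(a^{-1}c)\geq0\,.
\end{equation}
Then $\lambda(\omega)\geq0$.
\end{lemma}

\begin{proof}
The hypothesis says that $\omega(1^+,z)+\omega(z,c^-)\geq0$ for every neighbor
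$z$. Put $\omega'=\chi_c+\epsilon(\omega-u(c)\chi_c)$ with $\epsilon>0$. For
$z\neq1^+,c^-$ we have
\[
\delta\omega'(1^+,z,c^-)=-1+\epsilon\bigl(\omega(1^+,z)+\omega(z,c^-)\bigr)\,.
\]
On triples containing no translate of $\{1^+,c^-\}$ we have
$|\delta\omega'|\leq3\epsilon\|\omega\|$. So $\|\delta\omega'\|\leq1$ for small
$\epsilon$. Lemma~\ref{lem:center} gives $|\lambda(\omega')-1|\leq1$, whence
$\epsilon\lambda(\omega)=\lambda(\omega')\geq0$.
\end{proof}

Define $\mu(u)=\lambda(u,0,0)$. This functional is positive by
Lemma~\ref{lem:positive}. Since $\delta(1,0,0)=0$, Lemma~\ref{lem:center} gives
$\mu(1)=1$. So $\mu$ is a mean on $A$.

We next show that $\lambda(u,w_+,w_-)=\mu(u)$. For $\xi\in\ell^\infty(A)$ write
$\check\xi(a)=\xi(a^{-1})$, and set
\[
\nu_+(\xi)=\lambda(0,\xi-\check\xi,0)\,,\qquad
\nu_-(\xi)=\lambda(0,0,\xi-\check\xi)\,.
\]
If $\xi\geq0$ and $c\in A$, then both $(\xi(\cdot\,c^{-1}),\xi-\check\xi,0)$ and
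$(\xi(c^{-1}\cdot),0,\xi-\check\xi)$ satisfy \eqref{eq:pos}. Hence $-\nu_+$ is
dominated by every right translate of $\mu$, and $-\nu_-$ by every left
translate. In the order complete lattice $\ell^\infty(A)^*$, the infimum of the
right translates of $\mu$ is a positive right-invariant functional. It vanishes
because $A$ is not amenable, and the same holds on the left. So $\nu_\pm\geq0$.
As $\nu_\pm(\check\xi)=-\nu_\pm(\xi)$, we conclude that $\nu_\pm=0$. Every
bounded odd function has the form $\xi-\check\xi$, so indeed
$\lambda(u,w_+,w_-)=\mu(u)$.

Finally, let $R_c$ be the involution $a\mapsto ca^{-1}c$ of $A$, and let
$u\in\ell^\infty(A)$ satisfy $u\circ R_c=-u$. The functions
$w_+(a)=-u(a^{-1}c)$ and $w_-(a)=-u(ca^{-1})$ are odd, and give equality in
\eqref{eq:pos}. Applying Lemma~\ref{lem:positive} to $\pm(u,w_+,w_-)$, we get
$\mu(u)=0$. Thus $\mu$ is invariant under every $R_c$, and hence under
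$R_cR_1\colon a\mapsto cac$. Composing these maps for $c=(yx)^{-1}$, $c=y$ and
$c=x$, in this order, gives $a\mapsto xyx^{-1}y^{-1}a$. So the free action of
$[A,A]$ on $A$ by left multiplication has an invariant mean. Therefore $[A,A]$ is
amenable, and so is $A$. This is the desired contradiction. \qed

\section{Free products: Proof of Corollary~\ref{cor:free}}\label{sec:free}

Let $\G=\G_1*\G_2$. The edges of $T$ are the elements of $\G$. Two distinct edges
$g,g'$ that meet at a vertex in $\G/\G_i$ determine the letter
$g^{-1}g'\in\G_i\setminus\{1\}$. The orbit of an oriented segment of length
$\ell\geq1$ is thus given by the type of its first vertex together with a word of
$\ell-1$ letters, taken alternately from the two factors, and all such data
occur. Subsegments correspond to subwords. Reversing the segment reverses the
word and inverts its letters.

The normed complex $\Aa^\bullet(\RR)$ therefore depends only on the two sets
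$\G_i\setminus\{1\}$, equipped with inversion. By hypothesis each of them is a
countably infinite set with a fixed point free involution, as is
$\ZZ\setminus\{0\}$. Hence $\hb^n(\G\acts T)$ is isometrically isomorphic to the
corresponding space for $F_2=\ZZ*\ZZ$. By Corollary~\ref{cor:sum}, the latter is
bi-Lipschitz isomorphic to $\hb^n(F_2)$. Applying Corollary~\ref{cor:sum} to $\G$
concludes the proof. \qed

\end{document}
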